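\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{remark}[theorem]{REMARK}
\def\R{\mathbb R}
\def\V{\mathcal V}
\def\bv{\mathbf v}
\def\hv{\hat{\mathbf v}}
\def\la{\langle}
\def\ra{\rangle}
\def\ep{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{High-Velocity Estimates and Inverse Scattering with Stark Effect\\ for Potentials that Are Arbitrary in a Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quantum particle in a constant electric field in dimension $n\ge3$, we prove that the scattering operator determines a bounded potential that is of short range in a half-space toward which the field pushes the particle. The opposite half-space may contain any bounded measurable potential, such as a crystal or a disordered medium. In every dimension we prove uniqueness for potentials whose difference decays faster than exponentially along the field. We apply the first result to $N$-body systems.
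\end{abstract}

\section{Introduction}

This paper deals with inverse scattering for quantum particles that move in $\R^n$ under a constant electric field. We ask whether the scattering operator determines an interaction that does not decay at infinity.

In a constant field a particle arrives from one side of space, turns around, and leaves on the same side. The wave operators therefore exist as soon as the potential is bounded and decays like $x_1^{-\gamma}$, $\gamma>1/2$, in the direction $e_1$ of the force. The exponent $1/2$ is optimal \cite{Oz}. No decay is needed in the opposite half-space.

The uniqueness theorems for $n\ge2$ that we know of require much more, namely decay in all directions. They rest on the fact that such a potential hardly affects a fast particle. This fails when a medium fills a half-space, because a fast particle that enters the medium remains there for a time proportional to its velocity. We show that the scattering operator determines the medium all the same.

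We write $x=(x_1,x_\perp)$, $x_1^+=\max\{x_1,0\}$, $\la x\ra=(1+|x|^2)^{1/2}$ and $p=-i\nabla$. In suitable units the free and the interacting two-body Hamiltonians in $L^2(\R^n)$ are
\[
H_0=\tfrac12p^2-x_1,\qquad H=H_0+V .
\]
The wave operators and the scattering operator are
\begin{equation}\label{wave}
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S(V)=W_+^*W_- .
\end{equation}

\begin{definition}
$\V_E$ is the class of real $V\in L^\infty(\R^n)$ such that $|V(x)|\le C(1+x_1^+)^{-\gamma}$ for some $\gamma>1/2$. $\V_b$ is the class of real $V$ such that $e^{Mx_1}V\in L^\infty(\R^n)$ for every $M\ge0$. We call the elements of $\V_b$ backgrounds.
\end{definition}

For $V\in\V_E$ the wave operators exist and are unitary (Proposition \ref{complete}).

\begin{definition}
$\V=\V_{vs}+\V_s+\V_b$. Here $\V_{vs}$ is the class of real functions such that, for some $\rho>1$ and $0<\vartheta\le1$,
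\[
|V^{vs}(x)|\le C\la x\ra^{-\rho},\qquad |V^{vs}(x)-V^{vs}(x')|\le C|x-x'|^\vartheta ,
\]
and $\V_s$ is the class of real $C^1$ functions such that, for some $\gamma,\alpha>1/2$,
\[
|V^s(x)|\le C\la x\ra^{-\gamma},\qquad |\nabla V^s(x)|\le C\la x\ra^{-1-\alpha}.
\]
\end{definition}

Note that $\V\subset\V_E$, and that $\V_s$ is the short-range class of \cite{AM,VW}. Our main results are the following.

\begin{theorem}\label{main}
Let $n\ge3$ and $V_1,V_2\in\V$. If $S(V_1)=S(V_2)$, then $V_1=V_2$ almost everywhere.
\end{theorem}

\begin{theorem}\label{exact}
Let $n\ge1$ and $V_1,V_2\in\V_E$, with $V_1-V_2\in\V_b$. If $S(V_1)=S(V_2)$, then $V_1=V_2$ almost everywhere.
\end{theorem}

Consider next $N$ particles with masses $m_j>0$, charges $q_j$ and positions $\tilde x_j\in\R^n$ in the field $Ee_1$, $E>0$. The Hamiltonians in $L^2(\R^{nN})$ are
\[
H_{0,N}=\sum_{j}\Big(\frac{\tilde p_j^2}{2m_j}-q_jE\,e_1\cdot\tilde x_j\Big),\qquad
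H_N=H_{0,N}+\sum_{j<k}V_{jk}(\tilde x_k-\tilde x_j).
\]
We number the particles so that $q_j/m_j$ is nondecreasing. The relative charges $q_{jk}=(q_km_j-q_jm_k)/(m_j+m_k)$, $j<k$, are then nonnegative.

\begin{theorem}\label{nbody}
Let $n\ge3$. Suppose that $V_{jk}\in\V$ if $q_{jk}>0$, and that $V_{jk}\in\V_{vs}$ if $q_{jk}=0$. If $N\ge3$, suppose also that $V_{jk}(x_1,x_\perp)\to0$ as $|x_\perp|\to\infty$ for each fixed $x_1$. Then the wave operators \eqref{wave} of the pair $H_N,H_{0,N}$ exist, and the scattering operator determines all the $V_{jk}$.
\end{theorem}

\begin{remark}
Every real bounded measurable function supported in a half-space $x_1<l$ belongs to $\V_b$. Thus Theorem \ref{main} imposes no decay, regularity or smallness in such a half-space. Another example of a background is the semi-infinite alloy
\[
V^b(x)=\sum_{j\in\mathbb Z^n,\ j_1\le0}c_j\,e^{-|x-j|^2},
\]
with arbitrary bounded real $c_j$. In Theorem \ref{main} the background and the slowly decaying part are both unknown. In Theorem \ref{exact} the potentials may share a tail that is rough and has no decay in $x_\perp$.
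\end{remark}

\begin{remark}
Weder \cite{We} proved uniqueness under the Stark effect for $\gamma>3/4$, using the method of Enss and Weder \cite{EW}. Nicoleau \cite{Ni} reached $\gamma>1/2$ for smooth potentials and $n\ge3$. Adachi and Maehara \cite{AM} treated $C^1$ and long-range potentials for $n\ge2$, and Valencia and Weder \cite{VW} extended their results to $N$ bodies. The conditions on the derivatives were studied further in \cite{AFI,Is,AT}. Adachi and Tsujii \cite{AT} ask for the widest class of short-range potentials that the scattering operator determines. In all of these papers the potentials decay in every direction. For $n=1$ there is a separate theory, based on ordinary differential equations \cite{GH,KK}.
\end{remark}

\begin{remark}
We do not prove Theorem \ref{main} for $n=2$, and we do not know whether $S$ is injective on all of $\V_E$ when $n\ge2$. Unlike \cite{AM,VW}, we do not consider long-range or unbounded potentials. Our proof gives no reconstruction formula for the background.
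\end{remark}

The proof has two parts. In the first we adapt the method of \cite{EW}, with the scalar modifier of \cite{AM}, to a pair of Gaussian states chosen so that the background contributes only an exponentially small error. It follows that two potentials in $\V$ with the same scattering operator differ by a background. This reduces Theorem \ref{main} to Theorem \ref{exact}.

In the second part we consider the unitary operator $U$ that intertwines the two Hamiltonians. We prove that it commutes with $x_1$, and deduce that it is the identity. For this we use exponentially growing solutions of the time-dependent equation. A bounded potential of any size becomes a small perturbation for these solutions if they are allowed to grow like $e^{ct^2}$. Since the particle reaches $x_1\approx t^2/2$ at time $t$, the exponential decay of $V_1-V_2$ along the field compensates for this growth.

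Several ingredients have well-known precedents. Exponentially growing solutions and triangular intertwining operators go back to Faddeev \cite{Fa}, and time-dependent solutions of this type were used in an inverse problem by Caro and Ruiz \cite{CR}. Integration forward or backward in time according to the momentum appears in Kenig, Ponce and Vega \cite{KPV}, and the related convexity in time is studied in \cite{EKPV}. Our commutator estimate is in the style of Lavine \cite{La}.

\section{High-Velocity and Weighted Estimates}

The scalar product $(u,w)=\int u\overline w$ is linear in $u$, and we use this notation whenever the integral converges. $F(\cdot)$ denotes the characteristic function, or the spectral projection, of the indicated set. We recall from \cite{AH} that $C_0^\infty$ is a core for $H_0$, hence for $H$, and that
\begin{equation}\label{AH}
e^{-itH_0}=e^{-it^3/6}e^{itx_1}e^{-ip_1t^2/2}e^{-itp^2/2}.
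\end{equation}
If $w\in H^2_{\rm loc}$, $\zeta$ is real and Lipschitz, and one of them has compact support, then
\begin{equation}\label{loc}
\Re(Hw,\zeta^2w)=\tfrac12\|p(\zeta w)\|^2-\tfrac12\big\||\nabla\zeta|w\big\|^2+((V-x_1)\zeta w,\zeta w).
\end{equation}
Taking $\zeta=(1+x_1^+)^{-1/2}$ we obtain
\begin{equation}\label{graph}
\|(1+x_1^+)^{-1/2}pw\|\le C(\|Hw\|+\|w\|),\qquad w\in D(H).
\end{equation}

We begin with the direct problem. It is classical for potentials that decay in all directions \cite{AH,He,Ya}, but we need it in $\V_E$. Let $V\in\V_E$, where we may assume $\gamma<1$. Fix $0<\nu<\gamma-1/2$ and $M\ge1+4\|V\|_\infty^2$. Take a smooth function $0\le\chi\le1$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $R\ge2^{1/\nu}$ put $\chi_R=\chi(x_1/R)$, and define the following functions of $x_1$:
\[
a=2M\chi_R+(1-\chi_R)\frac{x_1^{-1-\nu}}2,\qquad
k=(1-\chi_R)\frac{1-2x_1^{-\nu}}{2x_1},\qquad
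\omega=\frac12\int_0^{x_1}(a-k).
\]
Then $\omega\le Mx_1$, with equality for $x_1\le R$. For fixed $R$, $x_1^{1/2}e^{2\omega}$ has a positive limit as $x_1\to\infty$. Let $b=1$ for $x_1<R$ and $b=x_1^{-\nu}$ for $x_1\ge R$, and put
\[
D=e^\omega p_1e^\omega,\qquad N_R(w)=\int b\,e^{2\omega}|w|^2\,dx .
\]
By \eqref{graph}, $D$ is symmetric on $D(H)$ and bounded in the graph norm.

\begin{lemma}\label{comm}
There is a constant $C$ such that, for all large $R$ and all $w\in D(H)$,
\[
2\Im(Hw,Dw)\ge\tfrac12\|a^{1/2}p_1e^\omega w\|^2+\tfrac12N_R(w)-CR^{\nu-1}N_R(Hw).
\]
\end{lemma}

\begin{proof}
By \eqref{graph} all terms are continuous in the graph norm, so let $w\in C_0^\infty$ and $f=e^\omega w$. Since $e^\omega H_0e^{-\omega}=H_0-\frac12\omega'^2+\frac i2(\omega'p_1+p_1\omega')$, integration by parts gives
\[
2\Im(Hw,Dw)=\int(a-k)|p_1f|^2+\int\big(1+\omega'\omega''-\tfrac12\omega'''\big)|f|^2+2\Im(Vf,p_1f).
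\]
The functions $\omega'',\omega''',k,k',k''$ vanish for $x_1<R$ and are $O(1/x_1)$ for $x_1\ge R$, uniformly in $R$. Also $|\omega'|\le M$. Using $p^2=2(H+x_1-V)$ we find
\begin{align*}
\int k|p_1f|^2\le\int k|pf|^2&=\Re(p^2w,ke^{2\omega}w)+\int\big(\tfrac12k''+k\omega'^2+k'\omega'\big)|f|^2\\
&\le\int2x_1k|f|^2+C\int_{x_1\ge R}x_1^{-1}\big(|f|^2+|e^\omega Hw|^2\big).
\end{align*}
Moreover, $2|(Vf,p_1f)|\le\int\frac a2|p_1f|^2+\int\frac{2V^2}a|f|^2$.

It remains to collect the coefficient of $|f|^2$. For $x_1<R$ it is $1-V^2/M\ge3/4$. For $x_1\ge R$ we have $1-2x_1k\ge x_1^{-\nu}$ and $a\ge x_1^{-1-\nu}/2$, so it is at least
\[
x_1^{-\nu}-Cx_1^{1+\nu-2\gamma}-Cx_1^{-1}\ge b/2
\]
when $R$ is large. Finally, $x_1^{-1}\le R^{\nu-1}b$ for $x_1\ge R$.
\end{proof}

Let $A=(1+x_1^+)^{-1/4-\nu/2}$, and let $\mathcal B_\Lambda(H)$ be the unit ball of the range of $F(|H|\le\Lambda)$. For fixed $R$ we have $be^{2\omega}\le CA^2$, and the two functions are comparable on every half-line $x_1\ge-l$.

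\begin{prop}\label{complete}
Let $V\in\V_E$. For every $\Lambda>0$,
\begin{equation}\label{smooth}
\sup_{\Phi\in\mathcal B_\Lambda(H)}\int_{\R}\|Ae^{-itH}\Phi\|^2\,dt<\infty .
\end{equation}
The wave operators $W_\pm$ exist and are unitary.
\end{prop}

\begin{proof}
Put $u=e^{-itH}\Phi$, and let $J(\tau)$ be the supremum over $\mathcal B_\Lambda(H)$ of $\int_{-\tau}^\tau N_R(u)\,dt$. We have $\frac d{dt}(Du,u)=2\Im(Hu,Du)$ and $H\Phi/\Lambda\in\mathcal B_\Lambda(H)$. Hence Lemma \ref{comm} gives
\[
\tfrac12J(\tau)\le C_{R,\Lambda}+CR^{\nu-1}\Lambda^2J(\tau).
\]
If $R$ is large, $J(\tau)$ is therefore bounded in $\tau$. This proves \eqref{smooth} with $AF(x_1\ge-l)$ in place of $A$, for any $l$.

Now let $\zeta(x_1)$ be smooth, equal to $1$ for $x_1\le-l-1$ and to $0$ for $x_1\ge-l$. By \eqref{loc},
\[
(l-\|V\|_\infty)\|\zeta u\|^2\le\|\zeta Hu\|\,\|\zeta u\|+\tfrac12\|\zeta'u\|^2 .
\]
For $l>\|V\|_\infty+\Lambda$ we integrate in $t$, take the supremum and absorb as before. This proves \eqref{smooth}.

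We have $V=ABA$ with $B$ bounded, and \eqref{smooth} also holds for $H_0$. If $H-H_0$ is a product of bounded factors that are smooth in the sense of \eqref{smooth}, for $H$ and $H_0$ respectively, on an interval, then the wave operators exist on the spectral subspace of $H_0$ for that interval and map it onto the spectral subspace of $H$ \cite[Theorem XIII.31]{RS}. As $\Lambda$ is arbitrary, $W_\pm$ are unitary.
\end{proof}

We turn to the high-velocity estimates. Let $n\ge2$ and $V=V^{vs}+V^s+V^b\in\V$, and put $V^d=V^{vs}+V^s$. Lowering the exponents, we assume that $\gamma,\alpha<1$ and $\rho\le1+\alpha$. For $M\ge1$, $r,\kappa\ge0$ and $\phi,\psi\in C_0^\infty(\R^{n-1})$ with $(\phi,\psi)=0$, we define
\begin{equation}\label{states}
\Phi_0=e^{-i\kappa x_1-(x_1-r)^2/4M}\phi(x_\perp),\qquad
\Psi_0=e^{i\kappa x_1-(x_1-r)^2/4M}\psi(x_\perp),
\end{equation}
\[
L=\sum_{|\beta|+|\beta'|\le3}\big(\|x^\beta p^{\beta'}\Phi_0\|+\|x^\beta p^{\beta'}\Psi_0\|\big).
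\]
The high-velocity states are $\Phi_{\bv}=e^{i\bv\cdot x}\Phi_0$ and $\Psi_{\bv}=e^{i\bv\cdot x}\Psi_0$, where $\bv=v\hv$, $v\ge1$, and $\hv$ is a unit vector orthogonal to $e_1$. The first stays away from the background in the past, and the second in the future. We put $X_t=\bv t+e_1t^2/2$, so that $|X_t|\ge\max\{v|t|,t^2/2\}$.

\begin{lemma}\label{prop}
With $C$ depending only on $V$ and $M$,
\begin{equation}\label{gate}
\int_{-\infty}^0\|V^be^{-itH_0}\Phi_{\bv}\|\,dt+\int_0^\infty\|V^be^{-itH_0}\Psi_{\bv}\|\,dt\le CLe^{-Mr}.
\end{equation}
For $0\le\tau\le1$,
\begin{equation}\label{tail}
\int_{|t|\ge\tau}\|(V^d-V^s(X_t))e^{-itH_0}\Phi_{\bv}\|\,dt\le CL\big(v^{-1}\la v\tau\ra^{1-\rho}+v^{-2\alpha}\big),
\end{equation}
and the same holds for $\Psi_{\bv}$.
\end{lemma}

\begin{proof}
In the state $e^{-itH_0}\Psi_{\bv}$ the variable $x_1$ has a Gaussian distribution with mean $r+\kappa t+t^2/2$ and variance $M+t^2/4M$. Hence, for $t\ge0$,
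\[
\|e^{-Mx_1}e^{-itH_0}\Psi_{\bv}\|\le e^{M^3-Mr-Mt^2/4}\|\Psi_0\| .
\]
The same bound holds for $\Phi_{\bv}$ and $t\le0$. This gives \eqref{gate}.

By \eqref{AH}, $e^{-itH_0}\Phi_{\bv}$ is the translate of $e^{-itp^2/2}\Phi_0$ by $X_t$, times a function of modulus one that does not depend on $\Phi_0$. Considering separately $|x|\le|X|/2$ and $|x|>|X|/2$, we see that
\begin{equation}\label{point}
|V^d(x+X)-V^s(X)|\le C\big(\la X\ra^{-\rho}+|x|\la X\ra^{-1-\alpha}+\la x\ra^3\la X\ra^{-3}\big).
\end{equation}
Also $\|\la x\ra^je^{-itp^2/2}\Phi_0\|\le CL\la t\ra^j$ for $j\le3$. The integrand in \eqref{tail} is therefore at most
\[
CL\big(\la X_t\ra^{-\rho}+\la t\ra\la X_t\ra^{-1-\alpha}+\la t\ra^3\la X_t\ra^{-3}\big).
\]
For $|t|\le1$ this is $O(L\la vt\ra^{-\rho})$. Over $|t|\ge1$ the three terms in parentheses have integrals $O(v^{-\rho})$, $O(v^{-2\alpha})$ and $O(v^{-2})$, as we see by splitting at $|t|=v$.
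\end{proof}

\begin{theorem}[Reconstruction formula]\label{formula}
Let $\delta=\min\{(\rho-1)/3,\,2\alpha-1,\,2\gamma-1\}$. With $C$ depending only on $V$ and $M$,
\[
\Big|iv(S(V)\Phi_{\bv},\Psi_{\bv})-\int_{\R}(V^d(x+s\hv)\Phi_0,\Psi_0)\,ds\Big|\le CL^2\big(v^{-\delta}+ve^{-Mr}\big).
\]
\end{theorem}

\begin{proof}
Put $V_t=V-V^s(X_t)$ and $\theta(t)=\int_0^tV^s(X_s)\,ds$. Then $|\theta(t)|\le C\min\{|t|,v^{1-2\gamma}\}$. By Duhamel's formula,
\begin{align*}
e^{-i\theta(-\infty)}W_-\Phi_{\bv}&=\Phi_{\bv}+\Phi',&\Phi'&=-i\int_{-\infty}^0e^{itH}V_te^{-i\theta(t)}e^{-itH_0}\Phi_{\bv}\,dt,\\
e^{-i\theta(+\infty)}W_+\Psi_{\bv}&=\Psi_{\bv}+\Psi',&\Psi'&=i\int_0^{\infty}e^{itH}V_te^{-i\theta(t)}e^{-itH_0}\Psi_{\bv}\,dt .
\end{align*}
By Lemma \ref{prop} the norms of $\Phi'$ and $\Psi'$ are $O(L(v^{-1}+e^{-Mr}))$. As $(\Phi_{\bv},\Psi_{\bv})=0$, we obtain
\[
e^{i\theta(+\infty)-i\theta(-\infty)}(S\Phi_{\bv},\Psi_{\bv})=(\Phi',\Psi_{\bv})+(\Phi_{\bv},\Psi')+O\big(L^2(v^{-2}+e^{-Mr})\big).
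\]

Let $\tau=v^{-2/3}$. In the integrals for $\Phi'$ and $\Psi'$ we delete $V^b$, by \eqref{gate}, and then the times $|t|\ge\tau$, by \eqref{tail}. The error is $O(L^2(v^{-1-\delta}+e^{-Mr}))$. For $|t|\le\tau$ we replace $e^{itH}$ by $e^{itH_0}$ and $e^{-i\theta(t)}$ by $1$. Then we use \eqref{AH}, and drop $e^{-itp^2/2}$ and the translation by $e_1t^2/2$. Since $V$ is bounded, each of these steps changes the scalar product under the integral by $O(L^2\tau)$. The constant $V^s(X_t)$ now contributes nothing, because $(\Phi_0,\Psi_0)=0$. As $\tau^2\le v^{-1-\delta}$, it follows that
\[
iv\big[(\Phi',\Psi_{\bv})+(\Phi_{\bv},\Psi')\big]=\int_{|s|\le v^{1/3}}(V^d(x+s\hv)\Phi_0,\Psi_0)\,ds+O\big(L^2(v^{-\delta}+ve^{-Mr})\big).
\]
By \eqref{point} and $(\Phi_0,\Psi_0)=0$, the integrand is $O(L^2\la s\ra^{-\rho})$. We can thus extend the integral to $\R$, and remove the phase factor, with an error $O(L^2v^{-\delta})$.
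\end{proof}

We cannot let $v\to\infty$ in this formula, but we can take $v$ exponentially large in $r$.

\begin{lemma}\label{decay}
Let $n\ge3$, $V_1,V_2\in\V$ and $S(V_1)=S(V_2)$. Then $V_1-V_2\in\V_b$.
\end{lemma}

\begin{proof}
We choose common exponents for $V_1$ and $V_2$. It suffices to prove that $Q^d=V_1^d-V_2^d$ belongs to $\V_b$. Below, $C$ may depend on $M$, but the exponents $j_1,j_2$ do not. Taking $v=e^{Mr/(1+\delta)}$ in Theorem \ref{formula}, we obtain
\begin{equation}\label{small}
\Big|\int_{\R}(Q^d(x+s\hv)\Phi_0,\Psi_0)\,ds\Big|\le CL^2\ep,\qquad \ep=e^{-\delta Mr/(1+\delta)} .
\end{equation}
Here $\Phi_0\overline{\Psi_0}=e^{-2i\kappa x_1-(x_1-r)^2/2M}\phi\overline\psi$. For real $\phi$ and $\psi$, complex conjugation extends \eqref{small} to $\kappa<0$.

Let $\eta$ be a real Schwartz function on $\R$ with integral $1$, whose Fourier transform is supported in $[-1,1]$. Let $\xi\in C_0^\infty(\R^{n-1})$ be real, supported in the unit ball, with integral $1$. For $\lambda\ge1+r$ and $y\in\R^{n-1}$ put $\xi_\lambda=\lambda^{n-1}\xi(\lambda\,\cdot)$ and
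\[
G(y)=\int Q^d(x)\,\lambda\eta(\lambda(x_1-r))\,e^{-(x_1-r)^2/2M}\,\xi_\lambda(x_\perp-y)\,dx .
\]
The function $G$ is smooth and tends to zero at infinity. By the conditions on $V^{vs}$ and $V^s$,
\begin{equation}\label{G}
|G(y)-Q^d(r,y)|\le C\lambda^{-\vartheta},\qquad|\nabla G(y)|\le C\lambda\la y\ra^{-\rho}.
\end{equation}
Let $e,\hv\in\R^{n-1}$ be unit vectors. We apply \eqref{small} with $\phi=e\cdot\nabla\xi_\lambda(\cdot-y)$, and with $\psi$ the translate by $y$ of a fixed cutoff that equals $1$ on the unit ball. Then $(\phi,\psi)=0$. The function $\lambda\eta(\lambda(x_1-r))$ is a superposition of the $e^{-2i\kappa x_1}$, $|\kappa|\le\lambda/2$, with total mass $O(\lambda)$. For these $\kappa$, $L$ is bounded by a constant times a power of $\lambda+|y|$. Hence
\begin{equation}\label{xray}
\Big|\int_{\R}e\cdot\nabla G(y+s\hv)\,ds\Big|\le C(\lambda+|y|)^{j_1}\ep .
\end{equation}

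We now use Radon's inversion formula in a plane of $\R^{n-1}$ through a point $y_0$ with $|y_0|\le\lambda$. This is where $n\ge3$ is needed. Let $\overline G(\ell)$ be the mean of $G$ over the circle of radius $\ell$ about $y_0$ in this plane. For $u>0$, let $K(u)$ be the mean of $\int e\cdot\nabla G(y_0+ue+se^\perp)\,ds$ over the unit vectors $e$ of the plane. The angular derivative has mean zero, so
\[
K(u)=2u\int_u^\infty\frac{\overline G'(\ell)\,d\ell}{\sqrt{\ell^2-u^2}},\qquad
\int_0^\infty K(u)\,\frac{du}u=\pi\int_0^\infty\overline G'(\ell)\,d\ell=-\pi G(y_0).
\]
By \eqref{G}, $|\overline G'(\ell)|\le C\lambda^3\la\ell\ra^{-\rho}$, and so $|K(u)|\le C\lambda^3\min\{u,1/u\}^{\rho-1}$. We use this bound outside the interval $[\lambda^{-4/(\rho-1)},\lambda^{4/(\rho-1)}]$, and \eqref{xray} inside it. The result is
\[
|G(y_0)|\le C(\lambda^{-1}+\lambda^{j_2}\ep).
\]
Take $\lambda=\ep^{-1/(j_2+1)}$, which is at least $1+r$ if $M$ is large. Then $|Q^d(r,y_0)|\le C\lambda^{-\vartheta}$ for $|y_0|\le\lambda$. For $|y_0|>\lambda$ we have directly $|Q^d(r,y_0)|\le C\lambda^{-\gamma}$. Thus $|Q^d(r,\cdot)|\le Ce^{-\delta'Mr}$ for $r\ge0$, where $\delta'>0$ does not depend on $M$. Since $M$ is arbitrary, $Q^d\in\V_b$.
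\end{proof}

We come to the weighted estimates, which hold for all $n\ge1$. For real $\mu$ and $\beta$ put
\[
m_{\mu,\beta}=e^{\mu(x_1-t^2/2)+\beta t},\qquad B=\mu p_1+\beta,\qquad
\tilde u(t)=e^{it(H_0-\mu^2/2)}m_{\mu,\beta}u(t).
\]
Suppose that $m_{\mu,\beta}u$ and $m_{\mu,\beta}f$ are continuous functions of $t$ with values in $L^2$. We have $e^{\mu x_1}H_0e^{-\mu x_1}=H_0+i\mu p_1-\mu^2/2$ and $e^{itH_0}p_1e^{-itH_0}=p_1+t$. Since $e^{-itH_0}$ preserves the Schwartz space, it follows that, in the sense of distributions,
\begin{equation}\label{ode}
(i\partial_t-H_0)u=f\quad\Longleftrightarrow\quad\partial_t\tilde u=B\tilde u-i\tilde f .
\end{equation}
If also $(i\partial_t-H_0)u'=f'$, with $m_{-\mu,-\beta}u'$ and $m_{-\mu,-\beta}f'$ continuous in $L^2$, then
\begin{equation}\label{pair}
i\frac d{dt}(u,u')=(f,u')-(u,f').
\end{equation}
To see this, write both equations in the form \eqref{ode}, where they have the operators $B$ and $-B$. Insert $F(|p_1|\le l)$ in the scalar product, integrate in $t$, and let $l\to\infty$.

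For $\Phi\in C_0^\infty(\R^n)$ we put $[\Phi]_\mu=\|e^{\mu x_1}\Phi\|+|\mu|\,\|p_1e^{\mu x_1}\Phi\|$.

\begin{lemma}\label{cgo}
Let $V$ be real and bounded, $c\ge1+4\pi\|V\|_\infty^2$, $\mu\in\R$ and $\Phi\in C_0^\infty$. There are solutions $u_\beta$, $\beta\in\mathbb Z$, of $(i\partial_t-H)u_\beta=i\delta(t)\Phi$ with the following properties, where $C$ depends only on $c$.
\begin{enumerate}
\item[(a)] $m_{\mu,\beta}u_\beta$ is continuous in $L^2$ except for a jump at $t=0$, where $u_\beta(0+)-u_\beta(0-)=\Phi$. Moreover,
\[
\|m_{\mu,\beta}u_\beta(t)\|\le2e^{ct^2}\|e^{\mu x_1}\Phi\|,\qquad
\int_{\R}e^{-ct^2}\|m_{\mu,\beta}u_\beta(t)\|\,dt\le C\la\beta\ra^{-1}[\Phi]_\mu .
\]
\item[(b)] The solutions $h_\beta=u_\beta-u_{\beta+1}$ of the homogeneous equation satisfy
\[
\|m_{\mu,\beta}h_\beta(t)\|\le Ce^{2ct^2}\la\beta\ra^{-1}[\Phi]_\mu,\qquad
\lim_{l\to\infty}\Big\|e^{\mu x_1}\Big(\Phi-\sum_{|\beta|\le l}h_\beta(0)\Big)\Big\|=0 .
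\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\R$ let
\[
\Gamma_z(t,s)=e^{(t-s)z}\big[F(s<t)-F(2cs<z)\big].
\]
Then $\partial_t\Gamma_z=z\Gamma_z+\delta(t-s)$. Where $\Gamma_z\ne0$ we have $(t-s)(z-2cs)\le0$. Therefore
\begin{equation}\label{kernel}
e^{-ct^2}|\Gamma_z(t,s)|e^{cs^2}\le e^{-c(t-s)^2-|t-s||z-2cs|}.
\end{equation}
Put $f=e^{\mu x_1}\Phi$ and consider the equation
\[
\tilde u_\beta(t)=\Gamma_B(t,0)f+r_\beta(t),\qquad
r_\beta(t)=-i\int_{\R}\Gamma_B(t,s)\,e^{isH_0}Ve^{-isH_0}\,\tilde u_\beta(s)\,ds .
\]
We measure $e^{-ct^2}\tilde u_\beta$ in $L^1(\R;L^2)$ and in $L^\infty(\R;L^2)$. By \eqref{kernel} the integral operator has norm at most $\|V\|_\infty\sqrt{\pi/c}\le1/2$ in both spaces. The Neumann series thus gives a solution, and $r_\beta$ is continuous. By \eqref{ode}, $u_\beta$ solves the stated equation.

Again by \eqref{kernel}, $e^{-ct^2}\|\Gamma_B(t,0)f\|\le e^{-ct^2}\|e^{-|t||B|}f\|$. For $\beta\ne0$, splitting at $|\mu p_1|=|\beta|/2$ gives
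\[
\|e^{-|t||B|}f\|\le e^{-|t||\beta|/2}\|f\|+2|\beta|^{-1}\|\mu p_1f\| .
\]
This proves (a). Inserting the integral bound of (a) in the definition of $r_\beta$, we obtain
\begin{equation}\label{rem}
\|r_\beta(t)\|\le Ce^{ct^2}\la\beta\ra^{-1}[\Phi]_\mu .
\end{equation}

Since $m_{\mu,\beta}=e^{-t}m_{\mu,\beta+1}$, we have
\[
\tilde h_\beta(t)=e^{tB}F(-1<B\le0)f+r_\beta(t)-e^{-t}r_{\beta+1}(t).
\]
The first term has norm at most $Ce^{|t|}\la\beta\ra^{-1}[\Phi]_\mu$. With \eqref{rem} this gives the bound in (b). Finally, $e^{\mu x_1}u_\beta(0+)=F(\mu p_1+\beta\le0)f+r_\beta(0)$ tends to $f$ as $\beta\to-\infty$ and to $0$ as $\beta\to+\infty$. The sum in (b) is telescopic, and its limit follows.
\end{proof}

From now on $V_1,V_2$ satisfy the hypotheses of Theorem \ref{exact}. We write
\[
H_j=H_0+V_j,\qquad Q=V_1-V_2,\qquad c=1+4\pi\max_j\|V_j\|_\infty^2,\qquad\sigma=8c .
\]
The wave operators $W_{j,\pm}$ are unitary and $S(V_1)=S(V_2)$. Hence
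\[
U:=W_{2,+}W_{1,+}^*=W_{2,-}W_{1,-}^*
\]
is a unitary operator with $H_2U=UH_1$. We put $T=U-I$.

\begin{lemma}\label{T}
The operator $e^{Mx_1}T$ is bounded for every $M\ge0$.
\end{lemma}

\begin{proof}
It is enough to consider large $M$. Let $\Phi\in\mathcal B_\Lambda(H_1)$, $u=e^{-itH_1}\Phi$ and $w=Tu=e^{-itH_2}U\Phi-u$. The two expressions for $U$ show that $\|w(t)\|\to0$ as $t\to\pm\infty$. Also
\[
(i\partial_t-H_2)w=-Qu,\qquad H_2w=Te^{-itH_1}H_1\Phi+Qu .
\]
Let $J_R$ be the supremum over $\mathcal B_\Lambda(H_1)$ of $\int_{\R}N_R(w)\,dt$. It is finite, by \eqref{smooth} for $H_1$ and $H_2$. We have $\frac d{dt}(Dw,w)=2\Im(H_2w-Qu,Dw)$. Moreover, $(Dw,w)\to0$ as $t\to\pm\infty$, because $Dw$ is bounded. Further,
\[
2|(Qu,Dw)|\le\tfrac12\|a^{1/2}p_1e^\omega w\|^2+2\|a^{-1/2}e^\omega Qu\|^2 .
\]
Since $Q\in\V_b$, we have $(1+a^{-1/2})e^\omega|Q|\le C\la x_1\ra e^{Mx_1}|Q|\le CA$, uniformly in $R$. Lemma \ref{comm} for $H_2$, and \eqref{smooth}, now give
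\[
\tfrac12J_R\le CR^{\nu-1}\Lambda^2J_R+C_\Lambda ,
\]
with constants independent of $R$. Letting $R\to\infty$, we conclude that $e^{Mx_1}w\in L^2(\R;L^2)$. Replacing $\Phi$ by $H_1\Phi$ gives the same for $\partial_tw$. Hence $e^{Mx_1}w$ is bounded and continuous in $L^2$.

It remains to obtain a bound that does not depend on $\Lambda$. For $\Psi\in C_0^\infty$, let $u'$ be the solution of Lemma \ref{cgo}(a) for $H_2$, with $\mu=-M$, $\beta=0$ and jump $\Psi$. Then
\[
\|e^{-Mx_1}u'(t)\|\le2e^{-(M/2-c)t^2}\|e^{-Mx_1}\Psi\| .
\]
Let $M>2c$. Integrating \eqref{pair} for $w$ and $u'$ over $t<0$ and over $t>0$, we find
\[
|(T\Phi,\Psi)|=\Big|\int_{\R}(Qu,u')\,dt\Big|\le C\|e^{Mx_1}Q\|_\infty\|\Phi\|\,\|e^{-Mx_1}\Psi\| .
\]
The vectors $\Phi$ of bounded energy are dense, and the lemma follows.
\end{proof}

The next identity involves a solution that may grow exponentially as $x_1\to-\infty$, so that $T$ cannot be applied to it. We remove this growth by smoothing in time. This is possible because the potentials do not depend on time.

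\begin{lemma}\label{identity}
Let $\mu>\sigma$ and $\Phi\in C_0^\infty$. Let $u$ be the solution of Lemma \ref{cgo}(a) for $H_1$, with parameters $\mu-\sigma$, $\beta$ and jump $\Phi$. Let $(i\partial_t-H_2)h=0$, where $m_{-\mu,-\beta}h$ is continuous in $L^2$ and has norm $O(e^{2ct^2})$. Then
\[
i(T\Phi,h(0))=\int_{\R}(Qu,h)\,dt .
\]
\end{lemma}

\begin{proof}
Put $\mu'=\mu-\sigma$. By hypothesis,
\begin{equation}\label{growth}
\|e^{\mu'x_1}u(t)\|\le Ce^{(\mu'/2+c)t^2-\beta t},\qquad
\|e^{-\mu x_1}h(t)\|\le Ce^{-(\mu/2-2c)t^2+\beta t}.
\end{equation}
Let $g_\ep(z)=(2\pi\ep)^{-1/2}e^{-z^2/2\ep}$ and $u_\ep(z)=\int g_\ep(z-s)u(s)\,ds$. For small $\ep$, $e^{\mu'x_1}u_\ep$ is an entire function with values in $L^2$, and
\begin{equation}\label{ueps}
i\partial_zu_\ep=H_1u_\ep+ig_\ep(z)\Phi .
\end{equation}
In particular, $u_\ep(z)\in H^2_{\rm loc}$.

We claim that $u_\ep(t)\in L^2$ for real $t$, with a locally bounded norm. Put $f(s)=u_\ep(t+i(\mu'-s))$ for $0\le s\le\mu'$. Then $\partial_sf=-H_1f-ig_\ep\Phi$. Let
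\[
\zeta=\chi(|x|/l)\exp\big(\mu'x_1+s\min\{-x_1,R\}\big).
\]
We use \eqref{loc} and the inequality $x_1+\min\{-x_1,R\}\le0$. They give
\[
\frac d{ds}\|\zeta f\|^2\le C\|\zeta f\|^2+C+Cl^{-2}e^{2\mu'R}\|e^{\mu'x_1}f\|^2 ,
\]
with $C$ independent of $l$ and $R$. At $s=0$ the exponential factor in $\zeta$ is $e^{\mu'x_1}$. At $s=\mu'$ it equals $1$ for $x_1\ge-R$. We apply Gronwall's inequality, and let first $l\to\infty$ and then $R\to\infty$. This proves the claim.

As $C_0^\infty$ is a core for $H_1$, the claim and \eqref{ueps} imply Duhamel's formula
\[
u_\ep(t)=e^{-itH_1}u_\ep(0)+\int_0^te^{-i(t-s)H_1}g_\ep(s)\Phi\,ds .
\]
So $u_\ep$ is bounded and continuous in $L^2$. By Lemma \ref{T}, so is $e^{\mu x_1}Tu_\ep$. Since $H_2U=UH_1$,
\[
(i\partial_t-H_2)Tu_\ep=ig_\ep T\Phi-Qu_\ep .
\]
We apply \eqref{pair} to $Tu_\ep$ and $h$. By \eqref{growth} there are no boundary terms at $t=\pm\infty$, and we get
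\[
i\int_{\R}g_\ep(t)\,(T\Phi,h(t))\,dt=\int_{\R}(Qu_\ep,h)\,dt .
\]
As $\ep\to0$, the left-hand side tends to $i(T\Phi,h(0))$, and $e^{\mu'x_1}u_\ep(t)\to e^{\mu'x_1}u(t)$ in $L^2$ for $t\ne0$. By \eqref{growth}, $\|e^{\mu'x_1}u_\ep(t)\|\le Ce^{(\mu'+3c)t^2/2}$ uniformly for small $\ep$. The integrand on the right is therefore at most $C\|e^{\sigma x_1}Q\|_\infty e^{-ct^2/2+\beta t}$. Dominated convergence completes the proof.
\end{proof}

The point of the following estimate is that the constant does not depend on $\mu$.

\begin{theorem}\label{key}
There is a constant $C$ such that, for all $\mu>\sigma$ and all $\Phi,\Psi\in C_0^\infty$,
\[
|(T\Phi,\Psi)|\le C\,[\Phi]_{\mu-\sigma}\,[\Psi]_{-\mu}.
\]
\end{theorem}

\begin{proof}
Let $u_\beta$ be given by Lemma \ref{cgo}(a) for $H_1$, $\mu-\sigma$ and $\Phi$. Let $h_\beta$ be given by Lemma \ref{cgo}(b) for $H_2$, $-\mu$ and $\Psi$. Since $e^{\mu x_1}T\Phi\in L^2$, Lemmas \ref{cgo}(b) and \ref{identity} give
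\[
i(T\Phi,\Psi)=\sum_{\beta\in\mathbb Z}i(T\Phi,h_{-\beta}(0))=\sum_{\beta\in\mathbb Z}\int_{\R}(Qu_\beta,h_{-\beta})\,dt .
\]
The product of the two weights is $m_{\mu-\sigma,\beta}\,m_{-\mu,-\beta}=e^{-\sigma x_1+4ct^2}$, which depends neither on $\mu$ nor on $\beta$. Hence the term with index $\beta$ is bounded by
\[
\|e^{\sigma x_1}Q\|_\infty\int_{\R}e^{-4ct^2}\|m_{\mu-\sigma,\beta}u_\beta\|\,\|m_{-\mu,-\beta}h_{-\beta}\|\,dt
\le C\la\beta\ra^{-2}[\Phi]_{\mu-\sigma}[\Psi]_{-\mu}.
\]
Summing over $\beta$ proves the theorem.
\end{proof}

\noindent{\bf Proof of Theorem \ref{exact}:}
Suppose that $\Phi,\Psi\in C_0^\infty$ are supported in $x_1<l$ and $x_1>l$, respectively. Then $[\Phi]_{\mu-\sigma}[\Psi]_{-\mu}=O(\mu^4e^{-d\mu})$ for some $d>0$. Letting $\mu\to\infty$ in Theorem \ref{key}, we obtain
\[
F(x_1>l)\,U\,F(x_1<l)=0 .
\]
Exchanging $V_1$ and $V_2$ replaces $U$ by $U^*$, so the same identity holds for $U^*$. Therefore $U$ commutes with every $F(x_1>l)$, and hence with $e^{isx_1}$, $s\in\R$.

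For $\Phi,\Psi\in C_0^\infty$ we have $(U\Phi,H_2\Psi)=(UH_1\Phi,\Psi)$. We apply this identity to $e^{isx_1}\Phi$ and $e^{isx_1}\Psi$, and use $e^{-isx_1}H_je^{isx_1}=H_j+sp_1+s^2/2$. The result is $(U\Phi,p_1\Psi)=(Up_1\Phi,\Psi)$. As $C_0^\infty$ is a core for $p_1$, $U$ commutes with the translations in $x_1$.

Consequently $\|F(x_1>l)T\|$ does not depend on $l$. By Lemma \ref{T} it tends to zero as $l\to+\infty$. Thus $T=0$, $U=I$ and $H_1=H_2$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
By Lemma \ref{decay}, $V_1-V_2\in\V_b$. Since $\V\subset\V_E$, Theorem \ref{exact} applies.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{nbody}:}
Each pair potential is bounded by a function $\Omega_{jk}$ of the first component of the relative position. We take $\Omega_{jk}=C(1+x_1^+)^{-\gamma}$ if $q_{jk}>0$, and $\Omega_{jk}=C\la x_1\ra^{-\rho}$ if $q_{jk}=0$. Consider the states $\Phi$ with Fourier transform in $C_0^\infty$ such that, on its support, the first component of the relative velocity of each pair with $q_{jk}=0$ does not vanish. These states are dense. By \eqref{AH} and non-stationary phase, $\|\Omega_{jk}e^{-itH_{0,N}}\Phi\|$ is $O(|t|^{-2\gamma})$ in the first case and $O(|t|^{-\rho})$ in the second. Cook's method gives the existence of $W_\pm$.

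Fix a pair $(j,k)$. Let $\tau_R$ be the unitary operator that translates each particle $l\notin\{j,k\}$ by $Rl\,e_2$. It commutes with $H_{0,N}$, with $V_{jk}$ and with all the majorants $\Omega$. Every other pair potential, conjugated by $\tau_R$, tends to zero boundedly and pointwise as $R\to\infty$. Hence $\tau_R^*e^{itH_N}\tau_R$ converges strongly to $e^{it(H_{0,N}+V_{jk})}$. By dominated convergence in Cook's integral, $\tau_R^*W_\pm\tau_R$ converge strongly to the wave operators of the pair $H_{0,N}+V_{jk}$, $H_{0,N}$. Therefore
\[
\operatorname*{w-lim}_{R\to\infty}\ \tau_R^*\,S\,\tau_R=S_{jk}\otimes I ,
\]
where $S_{jk}$ is the two-body scattering operator in the variable $\tilde x_k-\tilde x_j$.

If $q_{jk}>0$, a dilation and a change of the unit of energy bring the Hamiltonian of the pair to the form $H_0+V$ with $V\in\V$. Theorem \ref{main} then shows that $S_{jk}$ determines $V_{jk}$. If $q_{jk}=0$, the field does not act on the relative motion. In this case we use the theorem of Enss and Weder \cite{EW}: for $n\ge2$ and no field, the two-body scattering operator determines any real potential with $|V|\le C\la x\ra^{-\rho}$, $\rho>1$.\qed

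\end{document}
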